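\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\catperf}{\mathrm{Cat}^{\mathrm{perf}}}
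\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\norm}{\mathrm{N}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}

\title{\LARGE Multiplicative Norms Obstruct the Categorification of the Sphere Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every spectrum, and even every genuine equivariant spectrum, is known to be the algebraic K-theory of a stable $\infty$-category. We show that the multiplicative version of this statement is false: the sphere spectrum is not the K-theory of any symmetric monoidal stable $\infty$-category. More generally, for each prime $p$, the mod $p$ homology of the connective K-theory of such a category is either zero or unbounded. The obstruction is an operation built from the multiplicative norms on equivariant K-theory, and it is detected using the Segal conjecture. Along the way we prove that the trace is the only ring map from $K(\sph)$ to the $p$-complete sphere.
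\end{abstract}

\tableofcontents

\section{Introduction}

Parametrised higher category theory gives a language for indexed tensor products, of which the multiplicative norms of \cite{HHR} are the basic example. One of its aims has been to carry these norms over to algebraic K-theory. Hilman developed parametrised presentability in \cite{Hil22a} in order to construct equivariant noncommutative motives with norms. This programme was begun in \cite{Hil22b} and completed for all finite groups by Hilman and Ramzi \cite{HR26}. We therefore know that K-theory turns symmetric monoidal stable $\infty$-categories into commutative ring spectra with a great deal of equivariant structure. The next question is which commutative ring spectra arise in this way.

Without multiplications there is no constraint at all. In analogy with Thomason's theorem on symmetric monoidal groupoids and categories \cite{Tho95}, Ramzi, Sosnilo and Winges \cite{RSW24} showed that nonconnective K-theory $\KK\colon\catperf\to\Sp$ admits a section. Hilman and Ramzi proved that every genuine equivariant spectrum for a finite group is the K-theory of a perfect equivariantly stable category \cite[Thm.~F]{HR26}. The multiplicative problem, that of \emph{categorifying commutative ring spectra}, goes back to \cite{RSW25}. It is one of the motivations given in \cite[\S1.2]{HR26} for the study of tensor powers of motives.

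The goal of this paper is to show that not every commutative ring spectrum can be categorified, and that the norms are the reason. Write $K$ for connective K-theory.

\begin{alphThm}[Unboundedness of K-theory, full version in Theorem~\ref{thm:main}]\label{thmA}
Let $\sC$ be a small, idempotent-complete, symmetric monoidal stable $\infty$-category and let $p$ be a prime. Then $H_*(K(\sC);\FF_p)$ is either zero or nonzero in infinitely many degrees. In particular, neither $K(\sC)$ nor $\KK(\sC)$ is equivalent to the sphere spectrum.
\end{alphThm}

The conclusion refers only to the underlying spectrum. Besides the sphere, it excludes every nonzero connective finite spectrum, the $p$-local and $p$-complete spheres, spherical Witt vectors, and the spherical monoid ring of any discrete commutative monoid. It follows that $\KK$ has no lax symmetric monoidal section, and that the equivariant realisation theorem has no multiplicative refinement for any finite group. The failure already occurs for $\EE_n$-monoidal categories with $n$ finite (Corollary~\ref{cor:En}).

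If $K(\sC)$ were the sphere, the unit functor of $\sC$ would induce a ring map $K(\sph)\to\sph$. Such a map does exist, namely the Dennis trace $\tr$, whose fibre is Waldhausen's smooth Whitehead spectrum $\Wh$. The first step is to show that $p$-adically there is no other. Let us call a spectrum \emph{finite-dimensional} if it is connective and $p$-complete and its mod $p$ homology vanishes in large degrees.

\begin{alphThm}[Uniqueness of the trace, Theorem~\ref{thm:unique}]\label{thmB}
Let $A$ be a finite-dimensional homotopy ring spectrum. Then every map of homotopy ring spectra $K(\sph)\to A$ is homotopic to the trace followed by the unit of $A$.
\end{alphThm}

The second step is to show that the Whitehead spectrum cannot be killed by passing to another symmetric monoidal category, as long as the sphere survives.

\begin{alphThm}[Persistence of the Whitehead spectrum, full version in Theorem~\ref{thm:persist}]\label{thmC}
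Let $\sC$ be as in Theorem~\ref{thmA}, and suppose that $K(\sC)$ admits a map of homotopy ring spectra to a nonzero finite-dimensional homotopy ring spectrum. Then the composite $\Wh\to K(\sph)\to K(\sC)$ is not nullhomotopic.
\end{alphThm}

Let us explain the method. Let $G$ be cyclic of order $p$. For an object $X$ of $\sC$ and a perfect $\sph[G]$-module $V$, the orbits $(X^{\otimes p}\otimes V)_{hG}$ form an object of $\sC$. The norm turns this construction into a natural operation on K-theory. The operation is parametrised by all of $K(\sph[G])$, whereas the $\EE_\infty$-structure only accounts for the source of the assembly map. We show that the remaining part of the operation sees the circle action on the trace of $X$, which the map $K(\sph)\to\sph$ forgets. To turn this into a contradiction, we express everything through products of circle transfers in the stable cohomotopy of classifying spaces of tori. The Segal conjecture then lets us separate these products by taking geometric fixed points for a diagonal subgroup. The same device proves Theorem~\ref{thmB}.

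We do not characterise the commutative ring spectra which can be categorified. In particular our theorems say nothing about $\mathrm{MU}$ or $\mathrm{tmf}$, whose homology is unbounded.

\medskip
\textbf{Outline of paper.} In \S\ref{sec:prelim} we collect the facts about additive invariants, transfers and traces that we need. The calculus of geometric fixed points for tori is set up in \S\ref{sec:segal} and used in \S\ref{sec:unique} to prove Theorem~\ref{thmB}. The heart of the paper is \S\ref{sec:operation}, where we construct the norm operation, compute its trace, and show that this trace is essential. Theorems~\ref{thmA} and~\ref{thmC} and their consequences are deduced in \S\ref{sec:main}.

\medskip
\textbf{Conventions and assumptions.} From now on, category means $\infty$-category. We write $\catperf$ for the category of small idempotent-complete stable categories, with unit $\unit=\Perf(\sph)$. A \emph{symmetric monoidal stable category} is a commutative algebra in $\catperf$. We fix an arbitrary prime $p$ and a cyclic group $G$ of order $p$. We write $\TT$ for the circle group, $\lambda$ for its standard complex character viewed as a representation, and $\sph_p$ for the $p$-complete sphere. For a space $Y$ we put $\sph[Y]=\Sigma^\infty_+Y$ and $A^Y=\map(\sph[Y],A)$, and $\Lambda Y$ is the free loop space. Topological cyclic homology is always $p$-completed. A map of homotopy ring spectra is a map preserving unit and multiplication up to homotopy.

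\medskip
\textbf{Related work.} Norms on connective K-theory were constructed in \cite{EH23,CHLL24} using the polynomial functoriality of \cite{BGMN}, and by motivic methods in \cite{Hil22b,HR26}. Proposition~\ref{prop:nu} is a small instance of this circle of ideas, and the treatment of cross terms in Lemma~\ref{lem:additive} is taken from it. We include the proofs because we need to know the resulting map on geometric fixed points. That the characters of cyclic tensor powers give new operations is an idea going back to Atiyah \cite{Ati66}. The ring structure of $\TC(\sph)$ was studied by Blumberg and Mandell \cite{BM17}. In the positive direction, Levy \cite{Lev23} realises every domain of characteristic zero as $K_0$ of a rigid symmetric monoidal stable category. Ramzi \cite{Ram} constructs rigid categories whose K-theory is $\mathrm{End}(\unit)^{B\TT}$, so that the circle action on the trace is retained. We are not aware of an earlier example of a commutative ring spectrum which cannot be categorified.

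\section{Preliminaries: transfers and traces}\label{sec:prelim}

\subsection{Recollections: additive invariants and genuine $G$-spectra}

\begin{recollect}[Universal property of K-theory]\label{rec:universal}
A functor $E\colon\catperf\to\Sp$ is \emph{additive} if $E(\B_0)\oplus E(\B_1)\to E(\B)$ is an equivalence for every semiorthogonal decomposition $\B=\langle\B_0,\B_1\rangle$. We do not ask that $E$ preserve filtered colimits. For any additive $E$ and any spectrum $V$, restriction along the unit $\sph\to K(\unit)$ is an equivalence
\[
\Map(K\otimes V,\,E)\xrightarrow{\ \simeq\ }\Map(V,\,E(\unit)),
\]
where the source is the space of natural transformations \cite{BGT13,HLS23}. We will say that such a transformation is determined by its \emph{value at the unit}. The functors $K$, $\TC$ and $\THH$ are additive and lax symmetric monoidal, and the traces are lax symmetric monoidal transformations \cite{BGT14}.
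\end{recollect}

\begin{recollect}[Isotropy separation]\label{rec:genuine}
A genuine $G$-spectrum $M$ has an underlying spectrum $M^e$ with $G$-action, fixed points $M^G$, and geometric fixed points $\Phi^GM$. There is a cofibre sequence $(M^e)_{hG}\to M^G\to\Phi^GM$ and a structure map $\Phi^GM\to(M^e)^{tG}$. To give a map $M_1\to M_2$ is the same as to give an equivariant map $M_1^e\to M_2^e$, a map $\Phi^GM_1\to\Phi^GM_2$, and a homotopy between the two resulting maps $\Phi^GM_1\to(M_2^e)^{tG}$; see \cite[\S II.4--6]{NS18}. The same description applies to natural transformations.

The functor $\Phi^G$ is symmetric monoidal. The norm $\norm\colon\Sp\to\Sp_G$ of \cite{HHR} satisfies $(\norm Z)^e\simeq Z^{\otimes p}$ and $\Phi^G\norm Z\simeq Z$. If $Z$ is the suspension spectrum of a pointed space, then the diagonal of this space gives a map of $G$-spectra $Z\to\norm Z$, with trivial action on the source, which is the identity on geometric fixed points.
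\end{recollect}

\begin{recollect}[Equivariant K-theory]\label{rec:cobor}
Let $\X\in\Fun(BG,\catperf)$ and let $E$ be additive. Applying $E$ to the coBorel Mackey functor of $\X$ \cite[\S2]{CMNN24} gives a genuine $G$-spectrum $\underline{E}(\X)$, natural in $E$ and $\X$, with
\[
\underline{E}(\X)^e=E(\X),\qquad \underline{E}(\X)^G=E(\X_{hG}).
\]
The orbits are formed in $\catperf$. The transfer is induced by $\X\to\X_{hG}$ and the restriction by its right adjoint, so $\Phi^G\underline{E}(\X)$ is the cofibre of the assembly map. For the trivial action on $\unit$ we have $\unit_{hG}=\Perf(\sph[G])$.
\end{recollect}

\begin{lem}\label{lem:additive}
Let $E$ be additive and $\X\in\Fun(BG,\catperf)$, and let $G$ act on $\B^{\otimes p}$ by cyclic permutation. Then $\Phi^G\underline{E}(\B^{\otimes p}\otimes\X)$ and $E(\B^{\otimes p}\otimes\X)^{tG}$ are additive functors of $\B$.
\end{lem}
\begin{proof}
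Let $\B=\langle\B_0,\B_1\rangle$, and index the tensor factors by $G$. For $J\subseteq G$ let $\B_J\subseteq\B^{\otimes p}$ be the tensor product with $\B_1$ in the positions in $J$ and $\B_0$ elsewhere. Different $\B_J$ with $|J|=j$ are mutually orthogonal. The categories $\mathcal{P}_j=\bigoplus_{|J|=j}\B_J\otimes\X$, for $0\le j\le p$, form a semiorthogonal decomposition of $\B^{\otimes p}\otimes\X$ into $G$-invariant subcategories. The mapping spectrum in an orbit category between the images of $x$ and $x'$ is $\bigoplus_g\map(x,gx')$, so we still have a semiorthogonal decomposition after taking orbits. Hence $\bigoplus_j\underline{E}(\mathcal{P}_j)\simeq\underline{E}(\B^{\otimes p}\otimes\X)$. For $0<j<p$ the group $G$ permutes the subsets of size $j$ freely, so that $\mathcal{P}_j$ and $\underline{E}(\mathcal{P}_j)$ are induced from the trivial group. Geometric fixed points and the Tate construction vanish on these summands, which leaves $j=0$ and $j=p$.
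\end{proof}

\subsection{Recollections: circle transfers}

\begin{nota}
We write cohomology classes of the classifying space of a torus as functions $f(t_1,\dots,t_r)$ of the coordinates. Substituting characters for the variables means pulling back along the corresponding homomorphism. We put
\[
W=(\Sigma\,\sph[B\TT])^\wedge_p,\qquad D=\sph_p^{B\TT},
\]
and write $\varphi$ for the map $f(t)\mapsto f(t^p)$ on $D$, or on $A^{B\TT}$ for any spectrum $A$. Cap product makes $W$ a $D$-module. If $A$ is $p$-complete, a map $W\to A$ is the same as a class in $\pi_1A^{B\TT}$.
\end{nota}

\begin{recollect}\label{rec:transfer}
We use the following standard properties of the circle transfer $\tau\colon W\to\sph_p$, which we also view as a class $\tau(t)\in\pi_1D$; see \cite{Kle01} and \cite[\S I.4]{NS18}.
\begin{enumerate}
\item[(1)] The fibre of $\tau$ is the $p$-completion of $\Sigma(\sph^{-\lambda})_{h\TT}$. Its map to $W$ is induced by the Euler map $\sph^{-\lambda}\to\sph$.
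\item[(2)] A principal circle bundle $P\to B$ classified by $\chi\colon B\to B\TT$ has a transfer $\trf\colon\Sigma\,\sph[B]\to\sph[P]$. If $c$ is a cohomology class of $B$, then the composite of $\trf$ with the pullback of $c$ to $P$ is $\tau(\chi)c$.
\item[(3)] The norm map $\Nm\colon W\to D$ is $D$-linear. It is adjoint to the transfer along the diagonal of $B\TT$, followed by the collapse to a point. Since the diagonal is the circle bundle classified by the quotient of the two coordinates, $\Nm$ is adjoint to the class $\tau(t_1/t)$. Here $t_1$ is the variable of $W$ and $t$ is that of $D$.
\end{enumerate}
\end{recollect}

\subsection{Recollections: traces for spherical group rings}

\begin{recollect}[Sectors]\label{rec:sectors}
For $1\neq g\in G$, let $\alpha_g\colon G\to\TT$ be the character with $\alpha_g(g)=e^{2\pi i/p}$. There is an equivalence, natural in $\B\in\catperf$,
\begin{equation}\label{eq:sectors}
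\Phi^G\underline{\THH}(\B^{\otimes p})\simeq\bigoplus_{g\neq1}\THH(\B)_{hG},
\end{equation}
where $G$ acts on the summand indexed by $g$ through $\alpha_g$. Indeed, model $\B$ by a spectral category, so that $(\B^{\otimes p})_{hG}$ is Morita equivalent to the crossed product $\B^{\otimes p}\rtimes G$. The cyclic bar construction of the crossed product splits according to the product $g$ of the group elements which occur in a simplex. The summand for $g$ is the $G$-homotopy orbits of the $g$-twisted cyclic bar construction of $\B^{\otimes p}$. For $g=1$ this is the source of the assembly map. For $g\neq1$ the twisted construction is the $p$-fold edgewise subdivision of the cyclic bar construction of $\B$, on which $g$ acts as the rotation of order $p$; compare \cite[\S\S1--2]{BHM93}.

For $\B=\unit$ this is the decomposition $\THH(\sph[G])=\sph[\Lambda BG]=\bigoplus_g\sph[\Lambda_gBG]$ into components, each equivalent to $\sph[BG]$. We call these summands \emph{sectors}. The functor $(-)_{hG}\colon\Perf(\sph[G])\to\unit$ induces the collapse map $\sph[\Lambda BG]\to\sph$.
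\end{recollect}

\begin{lem}\label{lem:restriction}
The restriction map $\THH(\sph[G])\to\THH(\sph)^{hG}$ is null on the sectors $g\neq1$. On the identity sector it is the norm map $\sph_{hG}\to\sph^{hG}$.
\end{lem}
\begin{proof}
Consider the functor $\Perf(\sph[G\times G])\to\unit$ which restricts to the diagonal subgroup and then takes orbits. The map in question is adjoint to the restriction to $\Lambda BG\times\Lambda_1BG$ of the map $\sph[\Lambda BG\times\Lambda BG]\to\sph$ induced by this functor. On $\THH$, restriction to a subgroup of finite index is the stable transfer for the associated covering of free loop spaces \cite{Sch98,LM19}. In our case this covering is the diagonal $\Lambda BG\to\Lambda BG\times\Lambda BG$. It is empty over $\Lambda_gBG\times\Lambda_1BG$ for $g\neq1$. For $g=1$ it is the diagonal of $BG$, whose transfer followed by the collapse is adjoint to the norm.
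\end{proof}

\begin{recollect}[B\"okstedt--Hsiang--Madsen]\label{rec:BHM}
By \cite[\S5]{BHM93} or \cite[Thm.~IV.3.6]{NS18}, there is a pullback square after $p$-completion
\[
\begin{tikzcd}
\TC(\sph[G])\rar\dar["\tr"'] & \Sigma\,\sph[\Lambda BG]_{h\TT}\dar["\trf"]\\
\sph[\Lambda BG]\rar["1-\psi"] & \sph[\Lambda BG].
\end{tikzcd}
\]
Here $\psi$ raises a loop to its $p$-th power, so it maps every sector to the identity sector.

For the sphere itself, \cite[\S IV.3]{NS18} identifies $\TC(\sph)$ with the pullback of $\Nm\colon W\to D$ along $1-\varphi\colon D\to D$. The projection $\rho\colon\TC(\sph)\to D=\THH(\sph)^{h\TT}_p$ is the canonical ring map. Writing $y\colon\TC(\sph)\to W$ for the other projection, we have
\begin{equation}\label{eq:TC}
\rho-\varphi\rho\simeq\Nm\circ y.
\end{equation}
Let $F$ be the fibre of $\tr\colon\TC(\sph)\to\sph_p$, so that $\TC(\sph)\simeq\sph_p\oplus F$. Then $y$ identifies $F$ with the fibre of $\tau\colon W\to\sph_p$. We also write $\rho$ for the composite $K(\sph)\to\TC(\sph)\to D$.
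\end{recollect}

\begin{recollect}[High chromatic heights]\label{rec:L}
Let $L$ denote Bousfield localisation at the sum of the Morava K-theories at $p$ of all finite heights $\ge2$. The $L$-equivalences are closed under colimits and tensor products, and they include $p$-completions. We need two facts.
\begin{enumerate}
\item[(1)] The maps $K(\sph)\to\TC(\sph)$ and $K(\sph[G])\to\TC(\sph[G])$ are $L$-equivalences. Indeed, by \cite{DGM13} their fibres agree $p$-adically with those for $\ZZ$ and $\ZZ[G]$. These are $K(\ZZ)$-modules, and $LK(\ZZ)=0$ by \cite{Mit90}.
\item[(2)] The spectrum $\sph_p$ is $L$-local. Indeed, Hovey \cite{Hov95} proves that finite $p$-torsion spectra are local with respect to any infinite sum of Morava K-theories of distinct heights, and $\sph_p=\lim_k\sph/p^k$.
\end{enumerate}
By (1), the induced map $\Wh\to F$ is an $L$-equivalence as well.
\end{recollect}

\section{Geometric fixed points for tori}\label{sec:segal}

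\subsection{Finite-dimensional spectra}

\begin{defn}
A spectrum $A$ is \emph{finite-dimensional} if it is connective and $p$-complete and $H_i(A;\FF_p)=0$ for all sufficiently large $i$.
\end{defn}

We do not ask that the homology groups be finitely generated.

\begin{lem}\label{lem:fd}
A finite-dimensional spectrum $A$ is $L$-local, and for the trivial action the canonical map $A\to A^{tG}$ is an equivalence.
\end{lem}
\begin{proof}
Both properties hold for $\sph_p$: the first by Recollections~\ref{rec:L}, and the second by the Segal conjecture for $G$, due to Lin and Gunawardena \cite{Lin80,AGM85}. Both pass to products of copies of $\sph_p$. For the Tate construction this is because $BG$ has finite skeleta, so that homotopy orbits commute with products of connective spectra. It thus suffices to show that $A$ lies in the thick subcategory generated by these products.

Kill the homotopy groups of $A$ degree by degree with $p$-completed sums of spheres. When the top degree of the homology is reached, what is left is itself a $p$-completed sum of spheres of that dimension. So $A$ is a finite extension of shifts of spectra $(\bigoplus_I\sph)^\wedge_p$. The mod $p$ homology of $\prod_I\sph_p$ is $\prod_I\FF_p$, concentrated in degree zero. Extending the standard basis of $\bigoplus_I\FF_p$ to a basis of $\prod_I\FF_p$ exhibits $(\bigoplus_I\sph)^\wedge_p$ as a summand of $\prod_I\sph_p$.
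\end{proof}

\subsection{Separating transfers}

In this subsection $A$ is a finite-dimensional spectrum.

\begin{cons}\label{cons:Phi}
Let $T$ be a torus, $H\le T$ a subgroup of order $p$, and $V$ a finite-dimensional complex representation of $T$ with $V^H=0$. The Euler map $A\to A\otimes\sph^V$ induces an equivalence on $H$-Tate constructions, because its cofibre is built from finitely many free $H$-cells. By Lemma~\ref{lem:fd} the map $A\to A^{tH}$ is an equivalence, and it is $T/H$-equivariant for the trivial action on $A$. We can therefore define
\[
\Phi^H\colon(A\otimes\sph^V)^{hT}\longrightarrow\big((A\otimes\sph^V)^{tH}\big)^{h(T/H)}\simeq A^{B(T/H)}.
\]
The following properties come directly from the naturality and lax monoidality of the Tate construction.
\begin{enumerate}
\item[(a)] The map $\Phi^H$ is compatible with Euler maps, and with products coming from any pairing of finite-dimensional spectra.
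\item[(b)] If a homomorphism $T\to T'$ maps $H$ isomorphically onto $H'$, then $\Phi^H$ of a pullback is the pullback of $\Phi^{H'}$ along $T/H\to T'/H'$.
\item[(c)] Pulling back from $T/H$ and then applying $\Phi^H$ is the identity.
\end{enumerate}
For $T=\TT$ we identify the quotient with $\TT$ by $t\mapsto t^p$, and simply write $\Phi\colon A^{B\TT}\to A^{B\TT}$.
\end{cons}

\begin{lem}[Separation lemma]\label{lem:separate}
The following hold.
\begin{enumerate}
\item[(1)] The norm $\Nm\colon W\to D$ is a split monomorphism.
\item[(2)] Let $Z$ be a spectrum and $f\in A^*(Z)$. If $f\cdot\tau(u)\in A^*(Z\otimes\sph[B\TT])$ is pulled back along $u\mapsto u^p$, then $f=0$. This applies in particular if $f\cdot\tau(u)=0$.
\item[(3)] The kernel of $\Phi\colon\pi_1A^{B\TT}\to\pi_1A^{B\TT}$ is $\pi_0(A)\cdot\tau$.
\item[(4)] For a character $\chi\colon T\to\TT$, we have $\Phi^H\tau(\chi)=0$ if $\chi$ is nontrivial on $H$, and $\Phi^H\tau(\chi)=\tau(\chi)$ otherwise.
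\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Lem.~II.4.2]{NS18}, the map $\Phi$ is the $p$-completion of the canonical map $A^{h\TT}\to A^{t\TT}$. So there is a cofibre sequence
\[
(A\otimes W)^\wedge_p\xrightarrow{\ \Nm\ }A^{B\TT}\xrightarrow{\ \Phi\ }A^{B\TT}.
\]
By (c), $\varphi$ is a section of $\Phi$. Hence $(\Nm,\varphi)\colon(A\otimes W)^\wedge_p\oplus A^{B\TT}\to A^{B\TT}$ is an equivalence, which gives (1).

The bottom cell of $W$ gives a summand $\Sigma A$ of $(A\otimes W)^\wedge_p$, and the complement is $3$-connective. By Recollections~\ref{rec:transfer}(3), $\Nm$ restricts on this summand to multiplication by $\tau(t^{-1})$. Inversion on $\TT$ commutes with $\varphi$ and $\Phi$, so we conclude that
\[
(\tau,\varphi)\colon\Sigma A\oplus A^{B\TT}\longrightarrow A^{B\TT}
\]
is a split monomorphism and that (3) holds. Mapping $Z$ into this split monomorphism gives (2). Finally, (4) follows from (3) together with (b) and (c).
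\end{proof}

Taking $A=\sph_p$ in (3) shows that $\tau(t^{-1})$ and $\tau(t)$ differ by a unit of $\ZZ_p$. Orientation conventions will therefore play no role below.

\section{Ring maps out of $K(\sph)$}\label{sec:unique}

\subsection{The product on $\TC(\sph)$}

In the formulas which follow, $x$ and $x'$ stand for the two tensor factors of $\TC(\sph)\otimes\TC(\sph)$. An equation between expressions in $x$ and $x'$ is a homotopy between maps of spectra.

\begin{lem}\label{lem:leibniz}
As maps $\TC(\sph)\otimes\TC(\sph)\to W$, we have
\[
y(xx')=y(x)\cdot\rho(x')+\varphi\rho(x)\cdot y(x').
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:separate}(1) we may check this after applying $\Nm$. Since $\rho$ and $\varphi$ are ring maps, \eqref{eq:TC} gives
\begin{align*}
\Nm\,y(xx')&=\rho(x)\rho(x')-\varphi\rho(x)\,\varphi\rho(x')\\
&=\big(\Nm\,y(x)\big)\rho(x')+\varphi\rho(x)\big(\Nm\,y(x')\big).
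\end{align*}
The claim follows because $\Nm$ is $D$-linear.
\end{proof}

\subsection{Uniqueness of the trace}

When $A$ is a $p$-complete homotopy ring spectrum, we use its unit $\sph_p\to A$ to regard $\sph_p$-valued classes, such as $\tr$ and $\tau$, as $A$-valued.

\begin{thm}\label{thm:unique}
Let $A$ be a finite-dimensional homotopy ring spectrum. Then every map of homotopy ring spectra $\varepsilon\colon K(\sph)\to A$ is homotopic to $\tr$.
\end{thm}
\begin{proof}
Since $A$ is $L$-local and $K(\sph)\to\TC(\sph)$ is an $L$-equivalence, $\varepsilon$ extends to a map of homotopy ring spectra $\TC(\sph)\to A$. It agrees with $\tr$ on the summand $\sph_p$, so we must show that it vanishes on $F$. The fibre of $y\colon F\to W$ is $\Sigma^{-1}\sph_p$, and $\pi_{-1}A=0$. Hence $\varepsilon|_F=\ell\circ y$ for some $\ell\colon W\to A$, which we view as a class $\ell(t)\in\pi_1A^{B\TT}$.

The product of $\TC(\sph)$ carries $F\otimes F$ into $F$. By multiplicativity and Lemma~\ref{lem:leibniz}, we obtain an equation of maps $F\otimes F\to A$:
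\begin{equation}\label{eq:mult}
\ell(yx)\,\ell(yx')=\ell\big(y(x)\cdot\rho(x')\big)+\ell\big(\varphi\rho(x)\cdot y(x')\big).
\end{equation}
By Recollections~\ref{rec:transfer}(1), the group of such maps is $\pi_2(A\otimes\sph^{\lambda_1\oplus\lambda_2})^{h\TT^2}$, where $\lambda_i$ is the representation given by the coordinate $t_i$. In the same way $\rho|_F\colon F\to D$ is a class
\[
r(t_1;t)\in\pi_1(\sph_p\otimes\sph^{\lambda_1})^{h\TT^2},
\]
where $t_1$ is the variable of $F$ and $t$ is that of $D$. We suppress Euler maps from the notation. Equation \eqref{eq:TC} then reads $r(t_1;t)=\tau(t_1/t)+r(t_1;t^p)$. Composing $\ell$ with the cap product by a class of $D$ is the same as multiplying $\ell$ by that class. So \eqref{eq:mult} becomes
\begin{equation}\label{eq:mult2}
\ell(t_1)\ell(t_2)=\pm\,\ell(t_1)\big(\tau(t_2/t_1)+r(t_2;t_1^p)\big)\pm r(t_1;t_2^p)\,\ell(t_2).
\end{equation}

Let $H\le\TT^2$ be the diagonal subgroup of order $p$. It has no nonzero fixed vectors in $\lambda_1\oplus\lambda_2$. The quotient $\TT^2/H$ has coordinates $s=t_1^p$ and $u=t_2/t_1$, and $t_2^p=su^p$. Put $\ell'=\Phi\ell$, and let $r'$ be the image of $r$ under geometric fixed points for the subgroup of order $p$ in the first circle. Applying $\Phi^H$ to \eqref{eq:mult2}, and using Construction~\ref{cons:Phi} and Lemma~\ref{lem:separate}(4), we find
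\[
\ell'(s)\,\ell'(su^p)=\pm\,\ell'(s)\big(\tau(u)+r'(su^p;s)\big)\pm r'(s;su^p)\,\ell'(su^p).
\]
Every term other than $\ell'(s)\tau(u)$ is pulled back along $(s,u)\mapsto(s,u^p)$. Lemma~\ref{lem:separate}(2) gives $\ell'=0$, and then Lemma~\ref{lem:separate}(3) shows that $\ell=a\tau$ for some $a\in\pi_0A$. Since $F$ is the fibre of $\tau$, the map $\ell\circ y$ vanishes on $F$, as required.
\end{proof}

\section{The norm operation}\label{sec:operation}

\subsection{Construction}

The auxiliary category $\X$ in the next statement will be $\unit$ everywhere except in Corollary~\ref{cor:En}.

\begin{prop}\label{prop:nu}
There is a map of genuine $G$-spectra
\[
\nu\colon\norm K(\B)\otimes\underline{K}(\X)\longrightarrow\underline{K}(\B^{\otimes p}\otimes\X),
\]
natural in $\B\in\catperf$ and $\X\in\Fun(BG,\catperf)$, with the following two properties.
\begin{enumerate}
\item[(1)] The underlying equivariant map is the product $K(\B)^{\otimes p}\otimes K(\X)\to K(\B^{\otimes p}\otimes\X)$.
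\item[(2)] The value at the unit of $\Phi^G\nu\colon K(\B)\otimes\Phi^G\underline{K}(\X)\to\Phi^G\underline{K}(\B^{\otimes p}\otimes\X)$ is the identity of $\Phi^G\underline{K}(\X)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:additive} the target in (2) is additive in $\B$. So by Recollections~\ref{rec:universal}, condition (2) defines a transformation, naturally in $\X$. By Recollections~\ref{rec:genuine} it remains to identify the two resulting transformations
\[
K(\B)\otimes\Phi^G\underline{K}(\X)\longrightarrow K(\B^{\otimes p}\otimes\X)^{tG}.
\]
This target is also additive in $\B$, so it is enough to compare the values at the unit. For the transformation coming from (2), the value is the structure map $\Phi^G\underline{K}(\X)\to K(\X)^{tG}$. The same holds for the one coming from (1), since $\norm\sph$ is the unit $G$-spectrum and the product is unital.
\end{proof}

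\begin{cons}[The norm operation]\label{cons:theta}
Put $M=\underline{K}(\unit)$, so that $M^e=K(\sph)$ and $M^G=K(\sph[G])$. For a spectrum $Z$ define
\[
Q(Z)=(\norm Z\otimes M)^G.
\]
There is a natural cofibre sequence
\begin{equation}\label{eq:Q}
(Z^{\otimes p}\otimes M^e)_{hG}\longrightarrow Q(Z)\xrightarrow{\ q\ }Z\otimes\Phi^GM.
\end{equation}
In particular $Q(0)=0$, and $Q$ preserves $L$-equivalences. If $\sC$ is a symmetric monoidal stable category, then its tensor product induces an exact functor $(\sC^{\otimes p})_{hG}\to\sC$. We define the \emph{norm operation} to be the composite
\[
\theta_\sC\colon Q(K(\sC))\xrightarrow{\ \nu^G\ }K\big((\sC^{\otimes p})_{hG}\big)\longrightarrow K(\sC).
\]
It is natural for exact symmetric monoidal functors. The \emph{obstruction class} is the composite
\[
o\colon Q(\Wh)\longrightarrow Q(K(\sph))\xrightarrow{\ \theta_\unit\ }K(\sph)\xrightarrow{\ \tr\ }\sph_p.
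\]
\end{cons}

Thus $o$ measures the failure of the fibre of the trace to be closed under the norm operation.

\subsection{The trace of the norm operation}

\begin{nota}\label{nota:beta}
For $g\neq1$, write $\tr_g\colon\Phi^GM\to\sph[BG]$ for the component of the trace in the sector $g$. Write $\rho_g\colon K(\sph)\otimes\sph[BG]\to\sph_p$ for the adjoint of $\rho$ followed by restriction along $B\alpha_g$. Define
\[
\beta=\sum_{g\neq1}\rho_g\circ(\id\otimes\tr_g)\colon\ \Wh\otimes\Phi^GM\longrightarrow\sph_p.
\]
\end{nota}

\begin{prop}\label{prop:formula}
The obstruction class $o$ is homotopic to $\beta\circ q$.
\end{prop}
\begin{proof}
By naturality of the trace, $o$ is the composite
\[
Q(\Wh)\longrightarrow Q(K(\sph))\xrightarrow{\ \nu^G\ }K(\sph[G])\xrightarrow{\ \tr\ }\sph[\Lambda BG]\longrightarrow\sph_p,
\]
where the last map is the collapse. We compute the contribution of each sector.

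\emph{The identity sector.} Consider the composite
\[
Q(\Wh)\longrightarrow K(\sph[G])\longrightarrow K(\sph)^{hG}\xrightarrow{\ \tr\ }\sph^{hG}.
\]
By Proposition~\ref{prop:nu}(1), it factors through the homotopy fixed points of the equivariant map
\[
\Wh^{\otimes p}\otimes K(\sph)\longrightarrow K(\sph)\xrightarrow{\ \tr\ }\sph
\]
given by multiplication. This map is equivariantly null, because $\tr$ is a map of $\EE_\infty$-rings which is null on $\Wh$. On the other hand, Lemma~\ref{lem:restriction} identifies the composite with the identity sector component $Q(\Wh)\to\sph_{hG}$ followed by the norm $\sph_{hG}\to\sph^{hG}$. After $p$-completion this norm is a split monomorphism, since by the Segal conjecture the map $\sph_p\to\sph_p^{hG}\to\sph_p^{tG}$ is an equivalence. So the identity sector contributes nothing.

\emph{The other sectors.} The projection to these sectors is the map from fixed points to geometric fixed points of $\underline{\THH}(\unit)$. Their contribution therefore factors through $q$, and it is computed by the case $\B=\unit$ of the transformation
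\[
K(\B)\otimes\Phi^GM\xrightarrow{\ \Phi^G\nu\ }\Phi^G\underline{K}(\B^{\otimes p})\xrightarrow{\ \tr\ }\bigoplus_{g\neq1}\THH(\B)_{hG},
\]
where we have used \eqref{eq:sectors}. By Proposition~\ref{prop:nu}(2), its value at the unit is $(\tr_g)_g$. There is a second transformation with the same source and target. Its component at $g$ is
\[
K(\B)\otimes\Phi^GM\longrightarrow\THH(\B)^{hG}\otimes\sph_{hG}\xrightarrow{\ \cap\ }\THH(\B)_{hG}.
\]
Here the first map is the tensor product of $\tr_g$ with the $\TT$-invariant trace $K(\B)\to\THH(\B)^{h\TT}$, restricted along $\alpha_g$. This transformation also has value $(\tr_g)_g$ at the unit. The common target is additive in $\B$, so the two agree by Recollections~\ref{rec:universal}. Taking $\B=\unit$ and composing with the collapse gives $\beta$.
\end{proof}

\subsection{Nontriviality of the obstruction}

We test the obstruction on a family of classes in $\TC(\sph)$, which comes from the Koszul relation between two circle transfers.

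\begin{cons}[The test family]\label{cons:test}
Consider the torus $\TT^2$ with coordinates $t_0,t_1$, and let $Z=\Sigma^2\,\sph[B\TT^2]$. Projection to the coordinate $t_i$ defines a class $w(t_i)\in\pi_1W^{B\TT^2}$, which $\tau\colon W\to\sph_p$ sends to $\tau(t_i)$. Hence $\tau$ sends the class
\[
\tau(t_0)w(t_1)+\tau(t_1)w(t_0)\in\pi_2W^{B\TT^2}
\]
to $\tau(t_0)\tau(t_1)+\tau(t_1)\tau(t_0)$, which is zero by graded commutativity. So the class lifts to a map $x\colon Z\to F$. We write
\[
\xi(t_0,t_1;t)\in\pi_2\sph_p^{B\TT^3}
\]
for the class adjoint to $\rho\circ x\colon Z\to D$. By \eqref{eq:TC} and Recollections~\ref{rec:transfer}(3), it satisfies
\begin{equation}\label{eq:xi}
\xi(t_0,t_1;t)=\tau(t_0)\tau(t_1/t)+\tau(t_1)\tau(t_0/t)+\xi(t_0,t_1;t^p).
\end{equation}
\end{cons}

\begin{lem}\label{lem:nonzero}
Let $A$ be a nonzero finite-dimensional homotopy ring spectrum. Then the class $\tau(t^p)\cdot\xi(t_0,t_1;t)$ is nonzero in $\pi_3A^{B\TT^3}$.
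\end{lem}
\begin{proof}
Suppose it vanishes. Let $H\le\TT^3$ be the subgroup of order $p$ consisting of the triples $(t_0,t_1,t)=(1,\zeta,\zeta)$ with $\zeta^p=1$. The quotient has coordinates $t_0$, $s=t^p$ and $u=t_1/t$. Multiply \eqref{eq:xi} by $\tau(t^p)$ and apply $\Phi^H$. The characters $t^p$, $t_0$ and $t_1/t$ are trivial on $H$, whereas $t_1$ is not. So Lemma~\ref{lem:separate}(4) gives
\[
0=\tau(s)\tau(t_0)\tau(u)+\tau(s)\,\xi'(t_0,su^p;s),
\]
where $\xi'$ is the image of $\xi$ under geometric fixed points for the subgroup of order $p$ in the circle with coordinate $t_1$. The last term is pulled back along $u\mapsto u^p$. By Lemma~\ref{lem:separate}(2), the class $\tau(s)\tau(t_0)$ vanishes in $\pi_2A^{B\TT^2}$. Two more applications of the same statement give $1=0$ in $\pi_0A$, a contradiction.
\end{proof}

\begin{prop}\label{prop:essential}
Let $A$ be a nonzero finite-dimensional homotopy ring spectrum. Then the composite of $o\colon Q(\Wh)\to\sph_p$ with the unit of $A$ is not nullhomotopic.
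\end{prop}
\begin{proof}
Suppose that it is null. We will contradict Lemma~\ref{lem:nonzero} in three steps.

\emph{Step 1: passage to $\TC$.} Put $M'=\underline{\TC}(\unit)$ and $Q'(-)=(\norm(-)\otimes M')^G$, with projection $q'\colon Q'(F)\to F\otimes\Phi^GM'$ as in \eqref{eq:Q}. The maps $\rho_g$ and $\tr_g$ factor $p$-adically through the cyclotomic trace. So the formula of Notation~\ref{nota:beta} defines a map $\beta'\colon F\otimes\Phi^GM'\to\sph_p$ extending $\beta$. By Recollections~\ref{rec:L}, the maps $\Wh\to F$, $M^e\to M'^e$ and $\Phi^GM\to\Phi^GM'$ are $L$-equivalences. By \eqref{eq:Q}, so is $Q(\Wh)\to Q'(F)$. Since $A$ is $L$-local, Proposition~\ref{prop:formula} shows that $\beta'\circ q'\colon Q'(F)\to A$ is null.

\emph{Step 2: restriction to the test family.} The spectrum $Z$ of Construction~\ref{cons:test} is a suspension spectrum. Its diagonal and the map $x$ give a map
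\[
Z\otimes\TC(\sph[G])=(Z\otimes M')^G\longrightarrow Q'(Z)\longrightarrow Q'(F).
\]
The composite with $q'$ is the tensor product of $x$ with the projection $\TC(\sph[G])\to\Phi^GM'$. Define
\[
b\colon Z\otimes\sph[\Lambda BG]\longrightarrow A
\]
to be zero on the identity sector, and to be the restriction of $\xi$ along $B\alpha_g$ in the variable $t$ on the sector $g\neq1$. By Step 1, the composite of $b$ with the trace is null on $Z\otimes\TC(\sph[G])$.

\emph{Step 3: the transfer of $b$ vanishes.} The square in Recollections~\ref{rec:BHM} is also a pushout, and $A$ is $p$-complete. So by Step 2 there is a map $f\colon Z\otimes\sph[\Lambda BG]\to A$ with
\[
f\circ(1-\psi)\simeq b\qquad\text{and}\qquad f\circ\trf\simeq0.
\]
Let $f_1$ be the restriction of $f$ to the identity sector. The circle acts trivially on this sector, so the second equation gives $f_1\cdot\tau=0$. Hence $f_1=0$ by Lemma~\ref{lem:separate}(2). As $\psi$ lands in the identity sector, it follows that $f\circ\psi\simeq0$. Therefore $f\simeq b$, and so $b\circ\trf\simeq0$.

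Now fix $g\neq1$. The homotopy orbit space $(\Lambda_gBG)_{h\TT}$ is the classifying space of the group $(\mathbb{R}\times G)/\ZZ(1,g^{-1})$. This group is a circle, and it has a coordinate $t$ which restricts to $\alpha_g$ on $G$. The circle bundle $\Lambda_gBG\to(\Lambda_gBG)_{h\TT}$ is thereby identified with $B\alpha_g\colon BG\to B\TT$, and up to orientation it is classified by $t^p$. On this sector $b$ is the pullback of $\xi$ from the base. By Recollections~\ref{rec:transfer}(2), the vanishing of $b\circ\trf$ says that $\tau(t^p)\cdot\xi=0$. This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Categorifying commutative ring spectra}\label{sec:main}

\subsection{The main theorems}

For a symmetric monoidal stable category $\sC$, let $\iota\colon K(\sph)\to K(\sC)$ be the ring map induced by the unit functor $\unit\to\sC$.

\begin{thm}[Persistence of the Whitehead spectrum]\label{thm:persist}
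Let $\sC$ be a symmetric monoidal stable category. Suppose there is a map of homotopy ring spectra $\varepsilon\colon K(\sC)\to A$ with $A$ finite-dimensional and nonzero. Then the composite
\[
\Wh\longrightarrow K(\sph)\xrightarrow{\ \iota\ }K(\sC)\longrightarrow LK(\sC)
\]
is not nullhomotopic.
\end{thm}
\begin{proof}
Naturality of the norm operation gives a commutative diagram
\[
\begin{tikzcd}
Q(\Wh)\rar & Q(K(\sph))\rar["Q(\iota)"]\dar["\theta_\unit"'] & Q(K(\sC))\dar["\theta_\sC"] & \\
& K(\sph)\rar["\iota"] & K(\sC)\rar["\varepsilon"] & A.
\end{tikzcd}
\]
By Theorem~\ref{thm:unique} we have $\varepsilon\iota\simeq\tr$. The total composite $Q(\Wh)\to A$ is therefore the obstruction class $o$ followed by the unit, and it is essential by Proposition~\ref{prop:essential}.

Since $A$ is $L$-local and $Q$ preserves $L$-equivalences, the map $\varepsilon\theta_\sC$ factors through $Q(LK(\sC))$. If $\Wh\to LK(\sC)$ were null, then $Q(\Wh)\to Q(LK(\sC))$ would factor through $Q(0)=0$. The total composite would then be null, a contradiction.
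\end{proof}

\begin{thm}[Unboundedness of K-theory]\label{thm:main}
Let $\sC$ be a symmetric monoidal stable category. If $LK(\sC)$ is finite-dimensional, then it is zero. In particular, $H_*(K(\sC);\FF_p)$ is either zero or nonzero in infinitely many degrees.
\end{thm}
\begin{proof}
Suppose that $A=LK(\sC)$ is finite-dimensional. It is a commutative ring spectrum, and the localisation $\varepsilon\colon K(\sC)\to A$ is a ring map. By Theorem~\ref{thm:unique}, $\varepsilon\iota$ factors through the trace, so it is null on $\Wh$. Theorem~\ref{thm:persist} then forces $A=0$.

If the mod $p$ homology of $K(\sC)$ is bounded, then $K(\sC)^\wedge_p$ is finite-dimensional. It is $L$-local by Lemma~\ref{lem:fd}, so it is $LK(\sC)$. By the first part it vanishes, and hence so does the homology.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:examples}
Let $R$ be a connective spectrum whose mod $p$ homology is bounded and nonzero for some prime $p$. Then there is no symmetric monoidal stable category $\sC$ with $K(\sC)\simeq R$ or $\KK(\sC)\simeq R$. In particular, $\KK\colon\catperf\to\Sp$ has no lax symmetric monoidal section.
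\end{cor}
\begin{proof}
If $\KK(\sC)\simeq R$, then $K(\sC)=\tau_{\ge0}\KK(\sC)\simeq R$ as well, so Theorem~\ref{thm:main} excludes both cases. A lax symmetric monoidal section would send $\sph$ to a symmetric monoidal stable category with K-theory $\sph$.
\end{proof}

Every nonzero connective finite spectrum satisfies the hypothesis for some prime. So do $\sph_{(p)}$, $\sph_p$, the spherical Witt vectors of a nonzero perfect $\FF_p$-algebra, and the spherical monoid rings of discrete commutative monoids. This completes the proof of Theorem~\ref{thmA}.

\begin{cor}[The equivariant problem]\label{cor:equivariant}
Let $\Gamma$ be a finite group. The sphere $\Gamma$-spectrum is not the equivariant K-theory, in the sense of \cite{HR26}, of a commutative algebra in perfect $\Gamma$-stable categories, with or without norms. The same holds for every $\Gamma$-spectrum whose underlying spectrum is as in Corollary~\ref{cor:examples}.
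\end{cor}
\begin{proof}
The fibre of such a commutative algebra over the free orbit is a symmetric monoidal stable category. Its K-theory is the underlying spectrum of the equivariant K-theory.
\end{proof}

Finally, only finitely much commutativity is needed for the obstruction.

\begin{cor}\label{cor:En}
There is an integer $n$, depending on $p$, such that no $\EE_n$-algebra $\sC$ in $\catperf$ has $K(\sC)^\wedge_p\simeq\sph_p$.
\end{cor}
\begin{proof}
Let $\X_n\in\Fun(BG,\catperf)$ be the tensor of $\unit$ with the space of embeddings of the set $G$ into $\mathbb{R}^n$. Put $Q_n(Z)=(\norm Z\otimes\underline{K}(\X_n))^G$. The colimit of the $\X_n$ is $\unit$, and $K$ preserves filtered colimits, so the colimit of the $Q_n$ is $Q$. An $\EE_n$-structure on $\sC$ gives an exact functor $(\sC^{\otimes p}\otimes\X_n)_{hG}\to\sC$. By Proposition~\ref{prop:nu} we obtain an operation $Q_n(K(\sC))\to K(\sC)$, natural for exact $\EE_n$-monoidal functors. For $\sC=\unit$ it is the restriction of $\theta_\unit$. As in \eqref{eq:Q}, each $Q_n$ preserves zero objects and $L$-equivalences.

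The spectra $\sph/p^k$ have finite homotopy groups, so their limit $\sph_p$ is the Brown--Comenetz dual of a spectrum. It follows that $[-,\sph_p]$ turns sequential colimits into limits of groups. Since $o$ is essential by Proposition~\ref{prop:essential}, its restriction to $Q_n(\Wh)$ is essential for some $n\ge1$.

For this $n$, suppose that $A=K(\sC)^\wedge_p$ is equivalent to $\sph_p$. The unit of a ring with additive group $\ZZ_p$ is a generator, so the unit map $\sph_p\to A$ is an equivalence. The proofs of Theorems~\ref{thm:persist} and~\ref{thm:main} now apply with $Q_n$ in place of $Q$, and give a contradiction.
\end{proof}

The argument does not give an explicit value of $n$.

\begin{thebibliography}{CMNN24}
\small
\bibitem[AGM85]{AGM85} J.~F. Adams, J.~H. Gunawardena, H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).
\bibitem[Ati66]{Ati66} M.~F. Atiyah, \emph{Power operations in K-theory}, Quart. J. Math. Oxford 17 (1966).
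\bibitem[BGMN21]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew, T.~Nikolaus, \emph{K-theory and polynomial functors}, arXiv preprint, 2021.
\bibitem[BGT13]{BGT13} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013).
\bibitem[BGT14]{BGT14} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).
\bibitem[BM17]{BM17} A.~Blumberg, M.~Mandell, \emph{The nilpotence theorem for the algebraic K-theory of the sphere spectrum}, Geom. Topol. 21 (2017).
\bibitem[BHM93]{BHM93} M.~B\"okstedt, W.-C. Hsiang, I.~Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. 111 (1993).
\bibitem[CMNN24]{CMNN24} D.~Clausen, A.~Mathew, N.~Naumann, J.~Noel, \emph{Descent and vanishing in chromatic algebraic K-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2011.08233.
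\bibitem[CHLL24]{CHLL24} B.~Cnossen, R.~Haugseng, T.~Lenz, S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.
\bibitem[DGM13]{DGM13} B.~I. Dundas, T.~Goodwillie, R.~McCarthy, \emph{The local structure of algebraic K-theory}, Springer, 2013.
\bibitem[EH23]{EH23} E.~Elmanto, R.~Haugseng, \emph{On distributivity in higher algebra I: the universal property of bispans}, Compos. Math. 159 (2023).
\bibitem[HLS23]{HLS23} F.~Hebestreit, A.~Lachmann, W.~Steimle, \emph{The localisation theorem for the K-theory of stable $\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A (2023).
\bibitem[HHR16]{HHR} M.~Hill, M.~Hopkins, D.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).
\bibitem[Hil22a]{Hil22a} K.~Hilman, \emph{Parametrised presentability over orbital categories}, arXiv preprint, 2022.
\bibitem[Hil22b]{Hil22b} K.~Hilman, \emph{Parametrised noncommutative motives and equivariant cubical descent in algebraic K-theory}, arXiv preprint, 2022.
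\bibitem[HR26]{HR26} K.~Hilman, M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic K-theory}, arXiv:2603.15873.
\bibitem[Hov95]{Hov95} M.~Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, Contemp. Math. 181 (1995).
\bibitem[Kle01]{Kle01} J.~R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).
\bibitem[Lev23]{Lev23} I.~Levy, \emph{Categorifying reduced rings}, arXiv preprint, 2023.
\bibitem[Lin80]{Lin80} W.-H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).
\bibitem[LM19]{LM19} J.~Lind, C.~Malkiewich, \emph{The transfer map of free loop spaces}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[Mit90]{Mit90} S.~Mitchell, \emph{The Morava K-theory of algebraic K-theory spectra}, K-Theory 3 (1990).
\bibitem[NS18]{NS18} T.~Nikolaus, P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
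\bibitem[Ram]{Ram} M.~Ramzi, \emph{Chromatic noshift}, arXiv preprint.
\bibitem[RSW24]{RSW24} M.~Ramzi, V.~Sosnilo, C.~Winges, \emph{Every spectrum is the K-theory of a stable category}, arXiv preprint, 2024.
\bibitem[RSW25]{RSW25} M.~Ramzi, V.~Sosnilo, C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}, arXiv preprint, 2025.
\bibitem[Sch98]{Sch98} C.~Schlichtkrull, \emph{The transfer map in topological Hochschild homology}, J. Pure Appl. Algebra 133 (1998).
\bibitem[Tho95]{Tho95} R.~W. Thomason, \emph{Symmetric monoidal categories model all connective spectra}, Theory Appl. Categ. 1 (1995).
\end{thebibliography}

\end{document}
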